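# Treating interference as noise achieves the capacity of large networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gaussian codebooks, linear precoding and single-user decoding are asymptotically optimal among all coding schemes when interference comes from many individually weak sources. The total interference may have any fixed strength. For every static Gaussian MIMO interference channel we bound each user's loss explicitly. With $K$ comparable interferers the loss is $O(K^{-1/4})$, uniformly in the SNR. We also determine the Shannon capacity per user of the symmetric Zakhour–Hanly cellular downlink, with many cells and local channel knowledge. Coordinated beamforming with scheduling attains it. The converses rest on a new entropic central limit theorem whose error per dimension does not depend on the dimension.

## 1. Introduction

Zakhour and Hanly [1] found the optimal coordinated beamformers of a large cellular system and showed that they need only local channel knowledge. Like later work [2, 3], they optimize within a fixed architecture: Gaussian codebooks, linear precoding, and receivers that treat interference as noise (TIN). We ask whether any other scheme can do better.

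The usual defence of TIN is that a sum of many interferers is Gaussian. For codes, the classical central limit theorem does not show this. The block length tends to infinity first, so the interference is a sum of $K$ vectors in dimension $n\gg K$, and their laws are designed jointly. This freedom can be exploited. Lattice codes beat Gaussian random codes in some networks [4], and interference alignment gives $K/2$ degrees of freedom on almost every static real channel [5].

**Best previous results.**

- TIN attains the sum capacity in the *noisy-interference regime* [6, 7, 8]. For two symmetric users the condition is $\sqrt{\mathsf{INR}/\mathsf{SNR}}\,(1+\mathsf{INR})\le 1/2$. Annapureddy and Veeravalli [6] showed that the threshold on total interference is higher for three users. Qu et al. [9] recently proved TIN optimal for finite-alphabet channels close to regular interference-free ones.
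- Under a condition on the link strengths, TIN is within $\log_2(3K)$ bits per user of capacity [10]. The symmetric channel has an approximation whose gap also grows like $\log K$ [11]. Gaps of this size exceed the per-user capacity in our regime. Further upper bounds are due to Nam [12].
- Exact many-user limits are known for certain *time-varying* channels [13, 14]. They rely on ergodic alignment [15].

A recent preprint [16] argues for Gaussian signalling with message splitting and successive decoding in general Gaussian networks. We do not use it.

**What is new.** We give converses with vanishing per-user gap for static networks at every SNR and every total interference level. To our knowledge, these are the first such results. They cover all codes, including lattice codes, rate splitting and dirty-paper coding.

**Notation.** Logarithms are natural. $\|\cdot\|$ is the operator norm and $\|\cdot\|_q$ is the Schatten $q$-norm. We write $\operatorname{mmse}(X|A)=\mathbb E|X-\mathbb E[X|A]|^2$ and $\nu(f)=\int f\,d\nu$.

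## 2. Main results

### 2.1 Arbitrary networks with full channel knowledge

Consider the real interference channel
$$Y_k=\sum_{j=1}^K H_{kj}X_j+Z_k,\qquad k=1,\dots,K.$$
The input $X_j\in\mathbb R^N$ has average power at most $N$, and $Z_k$ is standard Gaussian. The matrices are fixed and known to everyone. Complex channels are included by separating real and imaginary parts. Put
$$\alpha=\max_k\sum_{j\ne k}\|H_{kj}\|^2,\qquad \delta=\max_k\Big(\sum_{j\ne k}\|H_{kj}\|^4\Big)^{1/2}.$$
We assume $\delta>0$. Note that $\delta\le\alpha$.

Over $n$ channel uses, write $H_{kj}$ also for $I_n\otimes H_{kj}$. Gaussian inputs with covariances $\Sigma_j$, $\operatorname{tr}\Sigma_j\le Nn$, achieve with TIN the rates
$$R_k(\Sigma)=\frac1{2n}\log\frac{\det(J_k+H_{kk}\Sigma_kH_{kk}^\top)}{\det J_k},\qquad J_k=I+\sum_{j\ne k}H_{kj}\Sigma_jH_{kj}^\top .$$
Let $\mathcal G$ be the closure of the set of nonnegative vectors dominated by some $R(\Sigma)$, over all $n$. Let $\mathcal C$ be the capacity region.

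**Theorem 1.** *For all channel matrices,*
$$\mathcal G\subseteq\mathcal C\subseteq\mathcal G+\big[0,\tfrac32N\sqrt{\alpha\delta}\,\big]^K .$$

The gap does not depend on the direct links. For bounded $N$ and $\alpha$, it vanishes as the strongest cross link tends to zero.

**Corollary 2.** *Consider single-antenna users with unit powers and unit noise, direct gains $\sqrt{\mathsf{SNR}}$, and cross gains of modulus $\sqrt{\mathsf{INR}/(K-1)}$. Suppose the channel is complex, with independent uniform cross phases that are constant in time. Then with probability at least $1-e^{-K}$, for all $\mathsf{SNR},\mathsf{INR}>0$,*
$$0\le\frac{C_{\rm sum}}K-\log\Big(1+\frac{\mathsf{SNR}}{1+\mathsf{INR}}\Big)\le c\,(1+\mathsf{INR})K^{-1/4},$$
*where $c$ is an absolute constant. For a real channel the same holds for every choice of signs, with $\frac12\log$ in place of $\log$.*

If the phases are instead redrawn at each channel use, every user can get $\frac12\log(1+2\,\mathsf{SNR})$ whatever the INR [15]. Corollary 2 shows that no code recovers this on a large static network with large total INR.

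### 2.2 The cellular downlink

There are $L$ cells. Each has an $N$-antenna base station and $U$ single-antenna users, and $K=LU$. User $r$ receives
$$Y_r=\sum_j h_{rj}X_j+Z_r,\qquad Z_r\sim\mathcal{CN}(0,1).$$
The rows $h_{rj}\in\mathbb C^{1\times N}$ are independent and constant in time. Their entries are i.i.d. $\mathcal{CN}(0,1/N)$ if $r$ is in cell $j$, and $\mathcal{CN}(0,\varepsilon/N)$ otherwise. This is the symmetric case of the model of [1], rescaled.

Base station $j$ knows its outgoing channels $H_j=(h_{rj})_r$. Its codeword is an arbitrary function of $H_j$ and its own users' messages, with average power at most $pU$ for each $H_j$. Messages are independent and uniform. Decoders are arbitrary and know all channels $H$.

Fix $p,\varepsilon,\beta>0$, and let $L\to\infty$ with $K/N\to\beta$. The number $U$ may equal $1$ or grow arbitrarily fast. A rate is *achievable* if there are codes, of any block lengths, that give it to every user with expected fraction of decoding errors tending to zero.

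Let $\varphi(\gamma)=\varepsilon\gamma/(1+\varepsilon\gamma)$, an effective bandwidth in the sense of [17]. Define
$$C_0(p)=\sup\Big\{\nu\big(\log(1+\gamma)\big):\ \nu(\gamma)\le p\,\big(1-\beta\nu(\varphi)\big)\Big\},\tag{1}$$
where $\nu$ ranges over probability laws of $\gamma\in[0,\infty)$. Let $C$ be the upper concave envelope of $C_0$ on $[0,\infty)$. Since $0\le C(p)\le\log(1+p)$, the function $C$ is nondecreasing, and it is continuous on $(0,\infty)$.

**Theorem 3.** *The supremum of achievable rates is $C(p)$. It is approached by coordinated beamforming, time sharing and TIN. If $\beta\le\frac12$ and $\varepsilon\le1$, no time sharing is needed, and $C(p)=\log(1+\gamma_*)$, where $\gamma_*>0$ solves*
$$\frac{\gamma_*}p+\frac{\beta\varepsilon\gamma_*}{1+\varepsilon\gamma_*}=1 .$$

The last equation is the many-cell limit of the fixed-point equation of [1]. In that range, the rate computed in [1] is therefore the Shannon capacity in the limit.

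Theorem 3 does not follow from Theorem 1. A base station with many antennas can send unrelated signals to different users, and it can concentrate its power on a few of them.

**Limitations.** The region $\mathcal G$ involves all block lengths; we obtain formulas only in Corollary 2 and Theorem 3. The converse in Theorem 3 uses the locality of the encoders, and we do not know whether global channel knowledge increases the limit. We do not claim that the exponent $1/4$ is sharp.

## 3. A dimension-free central limit theorem

An *observation of $X$ at SNR $t$* is $V=\sqrt t\,X+Z'$, where $Z'$ is fresh standard Gaussian noise. We use the following standard facts.

- **(F1)** $h(Y|A)\le\frac12\log\det\big(2\pi e\,\mathbb E\operatorname{Cov}(Y|A)\big)$.
- **(F2)** $I(X;V|A)\le\frac t2\mathbb E|X|^2$ and $\mathbb E[\operatorname{Cov}(X|A,V)\mid A]\preceq I/t$. Independent observations at SNRs $s$ and $t$ are equivalent to one at SNR $s+t$.
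- **(F3)** $|\log\det J-\log\det J'|\le\|J-J'\|_1$ for $J,J'\succeq I$.
- **(F4)** The Gaussian logarithmic Sobolev inequality [18]: if $Y$ has a smooth positive density $f$, then $D(f\,\|\,\mathcal N(0,J))\le\frac12\mathbb E|J^{1/2}(\nabla\log f(Y)+J^{-1}Y)|^2$.

Let $(\xi_j,A_j)$ be finitely many independent pairs. Here $\xi_j\in\mathbb R^d$ is square integrable and $A_j$ is arbitrary side information. Put $S=\sum_j\xi_j$ and $A=(A_j)_j$, and let $Z$ be an independent standard Gaussian vector. The *deficit* is
$$\mathcal D=\tfrac12\log\det(2\pi eJ)-h(S+Z\mid A)\ge0,\qquad J=I+\sum_j\mathbb E\operatorname{Cov}(\xi_j|A_j).$$
It is the average relative entropy between the law of $S+Z$ given $A$ and $\mathcal N(\mathbb E[S|A],J)$.

**Theorem 4.** *Let $\rho_j>0$ satisfy $\sum_j\rho_j^4\le1$. Let $O_j=\xi_j+\rho_jZ_j$, where $Z_j$ is standard Gaussian and independent of $(\xi_j,A_j)$. Then*
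$$\mathcal D\le\frac12\sum_jq_j,\qquad q_j=\operatorname{mmse}(\xi_j|A_j)-\operatorname{mmse}(\xi_j|A_j,O_j).$$

Dividing the noise $Z$ among the summands would require $\sum_j\rho_j^2\le1$. The fourth power lets $L$ summands of size $L^{-1/2}$ each be hidden under the much larger noise $L^{-1/4}$. The proof uses score projection, as in [19], together with a Hermite expansion.

*Proof.* Subtracting conditional means, assume $\mathbb E[\xi_j|A_j]=0$. Put $Y=S+Z$ and $m_j=\mathbb E[\xi_j|A_j,O_j]$, so that $q_j=\mathbb E|m_j|^2$. Couple the noises by
$$Z_j=\rho_jZ+\sqrt{1-\rho_j^2}\,Z_j',$$
with fresh independent standard Gaussians $Z_j'$. Then $Z-\rho_jZ_j$ is independent of $Z_j$, and
$$Y=O_j+(Z-\rho_jZ_j)+\sum_{i\ne j}\xi_i .$$
Thus $(Y,A)$ is a function of $(A_j,O_j)$ and of variables independent of $(\xi_j,A_j,Z_j)$. Hence
$$\mathbb E[\xi_j|Y,A]=\mathbb E[m_j|Y,A]=\mathbb E[\hat m_j|Y,A],\qquad \hat m_j:=\mathbb E[m_j\mid(\xi_i)_i,A,Z].\tag{2}$$

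For fixed $(\xi_j,A_j)$, expand $m_j$ in Hermite polynomials of $Z_j$:
$$m_j=a_j+\Lambda_jZ_j+m_j^{\ge2}.$$
The vector $a_j$ and the matrix $\Lambda_j$ are functions of $(\xi_j,A_j)$. With $q_j'=\mathbb E|m_j^{\ge2}|^2$, orthogonality gives
$$\mathbb E|a_j|^2+\mathbb E\|\Lambda_j\|_2^2=q_j-q_j'.$$
By Mehler's formula, conditioning on $Z$ replaces $Z_j$ by $Z$ and multiplies the degree-$k$ part by $\rho_j^k$. So
$$\hat m_j=a_j+\rho_j\Lambda_jZ+r_j,\qquad \mathbb E|r_j|^2\le\rho_j^4q_j',$$
where $r_j$ contains only Hermite degrees at least two in $Z$.

We have $\mathbb Ea_j=\mathbb Em_j=0$. Also $\mathbb E\,m_jO_j^\top=\mathbb E\,\xi_j\xi_j^\top$ and $\mathbb E\,m_j\xi_j^\top=\mathbb E\,m_jm_j^\top$. Therefore
$$\rho_j\mathbb E\Lambda_j=\mathbb E\,m_j(O_j-\xi_j)^\top=\mathbb E\operatorname{Cov}(\xi_j|A_j,O_j)\succeq0 .$$
Put $\bar J=I+\sum_j\rho_j\mathbb E\Lambda_j\succeq I$. Then $\sum_j\hat m_j=(\bar J-I)Z+\Delta$, where
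$$\Delta=\sum_j\big[a_j+\rho_j(\Lambda_j-\mathbb E\Lambda_j)Z\big]+\sum_jr_j .$$
Given $Z$, the bracketed terms are independent and centered. They are affine in $Z$, so they are orthogonal to every $r_i$. By the triangle and Cauchy–Schwarz inequalities,
$$\mathbb E|\Delta|^2\le\sum_j(q_j-q_j')+\Big(\sum_j\rho_j^2\sqrt{q_j'}\Big)^2\le\sum_jq_j .\tag{3}$$

Let $f$ be the density of $Y$ given $A$, and put $\zeta=\mathbb E[Z|Y,A]=-\nabla\log f(Y)$. Since $Y=\mathbb E[S|Y,A]+\zeta$, equation (2) gives
$$Y-\bar J\zeta=\mathbb E[\Delta|Y,A].$$
By (F4), (3) and $\bar J\succeq I$,
$$\mathbb E\,D\big(f\,\|\,\mathcal N(0,\bar J)\big)\le\tfrac12\mathbb E|\bar J^{-1/2}(Y-\bar J\zeta)|^2\le\tfrac12\sum_jq_j .$$
Because $\mathbb EYY^\top=J$, the left side equals $\mathcal D+D(\mathcal N(0,J)\,\|\,\mathcal N(0,\bar J))$, which is at least $\mathcal D$. ∎

The $q_j$ can be made small by first revealing a noisy copy of each summand. This device is Eldan's low-entropy decomposition [20], in the form given by El Alaoui and Montanari [21].

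**Corollary 5.** *Suppose there are at most $L$ summands, and let $\ell\ge1$ be an integer. There is $t\in[0,\ell\sqrt L]$ such that, after an observation of $\xi_j$ at SNR $t$ is added to each $A_j$, the deficit is at most $\frac1{2\ell}\sum_j\mathbb E|\xi_j|^2$.*

*Proof.* The total MMSE is nonincreasing in $t$ and lies between $0$ and $\sum_j\mathbb E|\xi_j|^2$. On one of the intervals $[i\sqrt L,(i+1)\sqrt L]$, $0\le i<\ell$, it drops by at most $\ell^{-1}\sum_j\mathbb E|\xi_j|^2$. Apply Theorem 4 with $t=i\sqrt L$ and $\rho_j=L^{-1/4}$. ∎

For example, let $\mathbb E|\xi_j|^2\le d/L$ and $\ell\approx L^{1/4}$. Revealing $O(dL^{-1/4})$ nats about each summand makes the deficit $O(dL^{-1/4})$, for every $d$.

Some conditioning is necessary. If each $\xi_j$ is uniform on the $2d$ points $\pm\sqrt{d/L}\,e_i$, the unconditional deficit is at least $\frac d2\log2-L\log(2d)$. Earlier entropic central limit theorems, such as [22, 23, 24], fix the dimension, need many summands relative to it, or assume log-concavity or a Poincaré inequality. None of these conditions holds for general codes.

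## 4. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Random coding gives $\mathcal G\subseteq\mathcal C$. For the converse, take independent inputs $X_j\in\mathbb R^{Nn}$ with $\mathbb E|X_j|^2\le Nn$. By Fano's inequality, it suffices to find covariances with $\operatorname{tr}\Sigma_j\le Nn$ such that, for all $j$ and $k$,
$$\Sigma_j\preceq I/\delta,\qquad \tfrac1nI(X_k;Y_k)\le R_k(\Sigma)+\tfrac32N\sqrt{\alpha\delta}.\tag{4}$$

Let $\ell=\lceil\sqrt{\alpha/\delta}\,\rceil\le2\sqrt{\alpha/\delta}$. For each $j$, choose $t_j\in\{\delta,2\delta,\dots,\ell\delta\}$ so that the MMSE of $X_j$ drops by at most $Nn/\ell$ between SNRs $t_j$ and $t_j+\delta$. Let $V_j$ be an observation of $X_j$ at SNR $t_j$, and put $\Sigma_j=\mathbb E\operatorname{Cov}(X_j|V_j)$. Then $\operatorname{tr}\Sigma_j\le Nn$, and $\Sigma_j\preceq I/\delta$ by (F2).

Fix $k$. Apply Theorem 4 to the nonzero cross links, with
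$$\xi_j=H_{kj}X_j,\qquad A_j=V_j,\qquad \rho_j=\|H_{kj}\|/\sqrt\delta .$$
The definition of $\delta$ gives $\sum_j\rho_j^4\le1$. One can generate $O_j/\rho_j$ from an observation of $X_j$ at SNR $\delta$, by applying the contraction $H_{kj}/\|H_{kj}\|$ and adding independent noise. Hence $q_j\le\|H_{kj}\|^2Nn/\ell$. With $V=(V_j)_j$, we obtain
$$h(Y_k|X_k,V)\ge\tfrac12\log\det(2\pi eJ_k)-\frac{\alpha Nn}{2\ell}.$$
By (F1), $h(Y_k|V)\le\frac12\log\det\big(2\pi e(J_k+H_{kk}\Sigma_kH_{kk}^\top)\big)$.

Only $V_k$ carries information about $X_k$. Therefore
$$I(X_k;Y_k)\le I(X_k;V_k)+I(X_k;Y_k|V)\le nR_k(\Sigma)+\frac{Nn}2\Big(\ell\delta+\frac\alpha\ell\Big).$$
This proves (4). ∎

**Proof of Corollary 2.** White Gaussian inputs give the lower bound. For the upper bound we use (4), with $\alpha=\mathsf{INR}$ and $\delta=\mathsf{INR}/\sqrt{K-1}$. Put $s=\mathsf{INR}/(K-1)$.

In the complex case let $d=2n$, and let $\mathbf i$ denote multiplication by $i$ on $\mathbb R^d=\mathbb C^n$. Write $\Sigma_j^\pm=\frac12(\Sigma_j\pm\mathbf i\Sigma_j\mathbf i^\top)$. The matrix $\Sigma_j^+$ commutes with $\mathbf i$, and $\Sigma_j^-$ anticommutes with it. Hence
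$$J_k=J_*-s\Sigma_k^++\sum_{j\ne k}h_{kj}^2\Sigma_j^-,\qquad J_*=I+s\sum_j\Sigma_j^+ .$$

The $K\times K$ matrix $(h_{kj}^2)$, with zero diagonal, has independent centered entries of modulus at most $s$. With probability at least $1-e^{-K}$, its norm is $O(s\sqrt K)$ [25, Theorem 4.4.5]. This event depends only on the phases.

Real $d\times d$ matrices form a complex Hilbert space under $\|\cdot\|_2$ and left multiplication by $\mathbf i$. Also $\|\Sigma_j^-\|_2^2\le\|\Sigma_j\|_2^2\le d/\delta$. On the event above it follows that
$$\frac1K\sum_k\Big\|\sum_{j\ne k}h_{kj}^2\Sigma_j^-\Big\|_2^2=O(s^2Kd/\delta)=O(d\,\mathsf{INR}\,K^{-1/2}).$$
By (F3) and $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_2$, replacing every $J_k$ by $J_*$ changes the average of the $R_k(\Sigma)$ by $O(s+\sqrt{\mathsf{INR}}\,K^{-1/4})$.

Since $J_*$ commutes with $\mathbf i$, the value of $\log\det(J_*+\mathsf{SNR}\,\Sigma_k)$ is unchanged when $\Sigma_k$ is replaced by $\mathbf i\Sigma_k\mathbf i^\top$. By concavity, the resulting average rate is at most
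$$\frac1d\log\frac{\det(J_*+\mathsf{SNR}\,\bar\Sigma)}{\det J_*},\qquad \bar\Sigma=\frac1K\sum_j\Sigma_j^+ .$$
Here $J_*=I+sK\bar\Sigma$, $sK\ge\mathsf{INR}$ and $\operatorname{tr}\bar\Sigma\le d$. The function $x\mapsto\log\big(1+\frac{\mathsf{SNR}\,x}{1+\mathsf{INR}\,x}\big)$ is increasing and concave. Jensen's inequality over the eigenvalues of $\bar\Sigma$ finishes the proof.

In the real case, take $d=n$, $\Sigma_j^+=\Sigma_j$ and $\Sigma_j^-=0$, and include the factor $\frac12$. No probabilistic estimate is needed. ∎

## 5. A random matrix lemma, uniform in the block length

We turn to Theorem 3. Use real coordinates with $d=2n$, and multiply all signals by $\sqrt2$. The noise is then standard Gaussian in $\mathbb R^d$, and $X_j\in\mathbb R^{Nd}$ satisfies $\mathbb E[|X_j|^2\mid H_j]\le pUd$. A channel row with entries $x_a+iy_a$ acts as the $d\times Nd$ matrix with blocks $x_aI+y_a\mathbf i$. Write $\tau=\frac1d\operatorname{tr}$ and $\operatorname{avg}_r=\frac1K\sum_r$. Note that $U/N=O(1/L)$.

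Let $g_1,\dots,g_K$ be independent cross-channel rows. Let $F$ stack $U$ further independent direct-channel rows. Fix $b>0$ and deterministic $d\times d$ matrices $0\preceq\Omega_r\preceq bI$. For a set $E$ of at most $U$ indices, put
$$\Psi_E=\sum_{r\notin E}g_r^\top\Omega_rg_r,\qquad Q_E=(I+\Psi_E)^{-1}.$$

The law of $Q_E$ is invariant under unitary changes of the antenna basis, including multiplication by $i$. So $\mathbb EQ_E=I_N\otimes M_E$, where $M_E$ commutes with $\mathbf i$. Put $M=M(\Omega)=M_\emptyset$. This matrix is continuous in $\Omega$, and operator convexity of the inverse gives
$$(1+b\varepsilon K/N)^{-1}I\preceq M\preceq I.\tag{5}$$

**Lemma 6.** *The following hold as $L\to\infty$, uniformly in $n$, $\Omega$ and $E$.*

*(a) $\mathbb E\|FQ_EF^\top-I_U\otimes M\|_2^2=o(Ud)$.*

*(b) For each $\kappa>0$ there is $\theta$ such that, for large $L$, the matrices $B_r=\Omega_rg_rQ_EF^\top$ split as $B_r'+B_r''$ with*
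$$\|B_r'\|\le\theta/\sqrt L,\qquad\sum_{r\notin E}\mathbb E\|B_r''\|_2^2\le\kappa Ud .$$

*(c) Let $\Gamma_r=M^{1/2}\Omega_rM^{1/2}$. Uniformly over functions $\Xi$ of $M$ with $\|\Xi\|\le1$,*
$$\tau\big(\Xi\,[\,I-M-\beta\operatorname{avg}_r\varphi(\Gamma_r)\,]\big)=o(1).$$

*Proof.* We use two reductions.

*Polynomial approximation.* Let $G$ stack the $g_r$ with $r\notin E$. Its norm is that of a complex Gaussian matrix, so it does not depend on $n$. It has bounded moments and exceeds a constant $c_0$ with probability exponentially small in $N$ [25]. Given $\sigma>0$, approximate $1/(1+x)$ uniformly on $[0,bc_0^2]$. This gives a fixed polynomial $P$ with
$$\mathbb E\|Q_E-P(\Psi_E)\|^4\le\sigma^4\quad\text{for large }L.\tag{6}$$

*Comparison with scalars.* Let $\Pi=\sum_\mu\Pi_\mu z^\mu$ be a polynomial in independent centered real Gaussians, with $d\times d$ coefficients. Let $\bar\Pi=\sum_\mu\bar\Pi_\mu z^\mu$ be a scalar polynomial with $\|\Pi_\mu\|\le\bar\Pi_\mu$. By Wick's formula, all means and covariances of monomials are nonnegative. Expanding term by term gives
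$$|\mathbb E\operatorname{tr}\Pi|\le d\,\mathbb E\bar\Pi,\qquad\mathbb E\|\Pi-\mathbb E\Pi\|_2^2\le d\operatorname{Var}\bar\Pi .\tag{7}$$
For the products below, we obtain $\bar\Pi$ by replacing each block $xI\pm y\mathbf i$ by $x+y$, and each $\Omega_r$ by $b$. Bars denote the resulting ordinary real Gaussian matrices.

(a) The matrix $Q_E-Q_\emptyset$ lies between $0$ and $I$ and has rank at most $Ud$. So
$$\|M_E-M\|_2^2\le\operatorname{tr}(M_E-M)\le Ud/N=o(d).$$
Each off-diagonal $d\times d$ block of $FQ_EF^\top$ has mean squared norm $\mathbb E\|Q_E\|_2^2/N^2\le d/N$. Together these blocks contribute at most $U^2d/N=o(Ud)$.

A diagonal block $fQ_Ef^\top$ has mean $M_E$. For each fixed $k$, the variance of the scalar $\bar f(\bar G^\top\bar G)^k\bar f^\top$ tends to zero. Indeed, its mean conditional variance given $\bar G$ is $O(1/N)$, and $\frac1N\operatorname{tr}(\bar G^\top\bar G)^k$ has vanishing variance by the Gaussian Poincaré inequality. By (6) and (7),
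$$\mathbb E\|fQ_Ef^\top-M_E\|_2^2\le(O(\sigma^2)+o(1))d.$$
Since $\sigma$ is arbitrary,
$$\mathbb E\|fQ_Ef^\top-M\|_2^2=o(d).\tag{8}$$
This proves (a).

(b) Let $\hat B_r=\Omega_rg_rP(\Psi_E)F^\top$. By (6) and $\mathbb E\|F\|_2^2=Ud$,
$$\sum_{r\notin E}\mathbb E\|B_r-\hat B_r\|_2^2=O(b^2\sigma^2)\,Ud.$$
Given $\bar G$, the row $\bar g_r(\bar G^\top\bar G)^k\bar F^\top$ has $U$ independent centered Gaussian entries, each of variance at most $\|\bar G\|^{4k+2}/N$. The fourth moment of its length is thus $O(U^2/N^2)$. By (7), $\mathbb E\|\hat B_r\|_4^4\le c_1d/L^2$, where $c_1$ depends only on $P,b,\beta,\varepsilon$.

Let $B_r'$ keep only those singular values of $\hat B_r$ that are at most $\theta/\sqrt L$. Then
$$\sum_{r\notin E}\mathbb E\|\hat B_r-B_r'\|_2^2\le\frac L{\theta^2}\sum_{r\notin E}\mathbb E\|\hat B_r\|_4^4\le\frac{c_1Ud}{\theta^2}.$$
Choose $\sigma$ small and then $\theta$ large.

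(c) Multiply the identity $I=Q_\emptyset+\Psi_\emptyset Q_\emptyset$ by $I_N\otimes\Xi$ and take expected traces. Since $\Xi$ commutes with $\mathbf i$,
$$\tau(\Xi)=\tau(\Xi M)+\frac1N\sum_r\mathbb E\,\tau(\Xi\,\Omega_rg_rQ_\emptyset g_r^\top).$$
The Woodbury identity gives $g_rQ_\emptyset g_r^\top=\hat M_r(I+\Omega_r\hat M_r)^{-1}$, where $\hat M_r=g_rQ_{\{r\}}g_r^\top$. By (8) with $f=g_r/\sqrt\varepsilon$, we have $\mathbb E\|\hat M_r-\varepsilon M\|_2^2=o(d)$.

Replacing $\hat M_r$ by $\varepsilon M$ changes $\Omega_r\hat M_r(I+\Omega_r\hat M_r)^{-1}$ by
$$\Omega_r(I+\hat M_r\Omega_r)^{-1}\,(\varepsilon M-\hat M_r)\,(I+\varepsilon\Omega_rM)^{-1}.$$
The left factor $\Omega_r(I+\hat M_r\Omega_r)^{-1}$ has norm at most $b$, and the right factor has norm at most $1+b\varepsilon$. So the total error is $o(1)$. Finally,
$$\varepsilon\Omega_rM(I+\varepsilon\Omega_rM)^{-1}=M^{-1/2}\varphi(\Gamma_r)M^{1/2},$$
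the matrix $\Xi$ commutes with $M$, and $K/N\to\beta$. ∎

## 6. The converse in Theorem 3

Let $W_r$ be the message of user $r$. By Fano's inequality, it suffices to prove, for every sequence of codes, that
$$\limsup_{L\to\infty}\ \mathcal I\le C(p),\qquad \mathcal I:=\tfrac1n\operatorname{avg}_rI(W_r;Y_r|H).\tag{9}$$
Fix an integer $\ell\ge1$. Constants in $O(\cdot)$ depend only on $p,\beta,\varepsilon$, and those in $O_\ell(\cdot)$ may also depend on $\ell$. All $o(\cdot)$ terms refer to $L\to\infty$ with $\ell$ fixed.

Let $F_j$ stack the direct channels of cell $j$. Put $D_j=F_jX_j$, and put $\xi_{rj}=h_{rj}X_j$ for users $r$ outside cell $j$, written $r\notin j$. The power constraint and the bound on Gaussian matrix norms give
$$\mathbb E|D_j|^2+\sum_{r\notin j}\mathbb E|\xi_{rj}|^2=O(Ud).\tag{10}$$

### Step 1. Side information about the desired signals

Fix a cell and drop its index. Let $W$ denote its messages and, in this step only, let $H$ denote its outgoing channels. We choose side information after which a little more information cannot reveal much about $D$. The extremal choice follows the idea of the entropy regularity lemma [26].

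Let $T^0$ be an observation of $D$ at SNR $1/\ell$. Among random variables $T$ that contain $T^0$ as a component, choose one within $1/L$ of the supremum of
$$\mathbb E\big|\mathbb E[D|H,T]\big|^2-\ell\,I(W;T|H).$$
Put $A=(H,T)$, $X'=X-\mathbb E[X|A]$ and $D'=FX'$. Then
$$I(W;T|H)=O(Ud/\ell),\qquad \mathbb E[D'D'^\top|H]\preceq\ell I,\tag{11}$$
and for every further random variable $V$,
$$\mathbb E\big|\mathbb E[D'|A,V]\big|^2\le\ell\,I(W;V|A)+1/L .\tag{12}$$

To see this, compare $T$ with $T^0$. By (F2) this gives $\ell I(W;T|H)\le\frac32\mathbb E|D|^2+1$. The second bound in (11) follows from (F2), because $T$ contains $T^0$. Comparing $T$ with $(T,V)$ gives (12).

Make these choices independently in each cell. Because the encoders are local, the collections of messages, channels, codewords and side information are independent across cells.

### Step 2. Gaussian bounds on the rates

For each user $r$, apply Corollary 5 to the pairs $(\xi_{rj},A_j)$ from the other cells. This gives observations $V_{rj}$ at SNR at most $\ell\sqrt L$. Write
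$$h_{rj}X_j'=\eta_{rj}+\tilde\xi_{rj},\qquad \eta_{rj}=\mathbb E[h_{rj}X_j'\mid A_j,V_{rj}].$$
For $r$ in cell $k$, define the deterministic matrices
$$J_r=I+\sum_{j\ne k}\mathbb E\,\tilde\xi_{rj}\tilde\xi_{rj}^\top,\qquad \Sigma_r=\mathbb E\,(h_{rk}X_k')(h_{rk}X_k')^\top\preceq\ell I .$$

Give receiver $r$ all the $T_j$ and $V_{rj}$. Independence across cells, (F1) and Corollary 5 yield, as in Section 4,
$$I(W_r;Y_r|H)\le I(W_r;T_k|H_k)+\tfrac12\log\det(I+J_r^{-1}\Sigma_r)+\frac1{2\ell}\sum_{j\ne k}\mathbb E|\xi_{rj}|^2 .$$
The messages are independent. So the first terms, summed over a cell, are at most the mutual information in (11). Using (10),
$$\mathcal I\le\operatorname{avg}_r\tfrac1d\log\det(I+J_r^{-1}\Sigma_r)+O(1/\ell).\tag{13}$$

### Step 3. A power inequality

We claim that, uniformly over deterministic $0\preceq\Omega_r\preceq\ell^2I$ and with $M=M(\Omega)$,
$$\operatorname{avg}_r\tau(M^{-1}\Sigma_r)\le p+\operatorname{avg}_r\tau\big(\Omega_r(J_r-I)\big)+o(1).\tag{14}$$

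Fix a cell $j$ and drop its index. Use Lemma 6 with $b=\ell^2$, with $E$ the set of users of this cell, and with $g_r=h_{rj}$ for $r\notin E$. Sums in this step run over $r\notin E$. Put
$$\Theta=I_U\otimes M^{-1},\qquad v=\Theta D',\qquad x=Q_EF^\top v .$$
By (5), $\|\Theta\|=O_\ell(1)$. Since $F^\top v=(I+\Psi_E)x$,
$$\langle v,D'\rangle=\langle x,X'\rangle+\sum_r\langle g_rx,\Omega_r\tilde\xi_r\rangle+\sum_r\langle B_rv,\eta_r\rangle .$$
Apply $2\langle y,z\rangle\le|y|^2+|z|^2$ to the first term, and its $\Omega_r$-weighted version to the second. Since $\langle x,(I+\Psi_E)x\rangle=\langle v,FQ_EF^\top v\rangle$, we get
$$2\langle v,D'\rangle\le\langle v,FQ_EF^\top v\rangle+|X'|^2+\sum_r\langle\tilde\xi_r,\Omega_r\tilde\xi_r\rangle+2\sum_r\langle B_rv,\eta_r\rangle .\tag{15}$$

By (11), $\mathbb E[vv^\top|H_j]\preceq O_\ell(1)I$. Lemma 6(a) therefore gives
$$\mathbb E\langle v,FQ_EF^\top v\rangle=\mathbb E\langle v,D'\rangle+o(Ud).$$

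It remains to bound the last sum in (15). By (10), $\sum_r\mathbb E|\eta_r|^2=O(Ud)$. Split $B_r$ as in Lemma 6(b). By Cauchy–Schwarz, the terms with $B_r''$ contribute $O_\ell(\sqrt\kappa\,Ud)$.

The matrix $B_r'$ is a function of $H_j$, and $\eta_r$ is a function of $(A,V_r)$. So in the remaining terms we may replace $D'$ by $\mathbb E[D'|A,V_r]$. By (12), (F2) and (10),
$$\sum_r\mathbb E\big|\mathbb E[D'|A,V_r]\big|^2\le\tfrac12\ell^2\sqrt L\sum_r\mathbb E|\xi_r|^2+U=O_\ell(\sqrt L\,Ud).$$
Since $\|B_r'\|\le\theta/\sqrt L$, these terms contribute $O_\ell(\theta L^{-1/4}Ud)$. As $\kappa$ is arbitrary, the last sum in (15) has expectation $o(Ud)$.

We have shown that
$$\mathbb E\langle\Theta D',D'\rangle\le pUd+\sum_r\mathbb E\langle\tilde\xi_r,\Omega_r\tilde\xi_r\rangle+o(Ud).$$
Summing over cells and dividing by $Kd$ proves (14).

### Step 4. Choosing the weights

We use a covariance transformation from uplink–downlink duality [27]. Given $0\preceq M'\preceq I$, put $P=M'+I/\ell$ and
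$$\tilde J_r=P^{-1/2}J_rP^{-1/2},\qquad \tilde\Sigma_r=P^{-1/2}\Sigma_rP^{-1/2},$$
$$\Omega_r=P^{-1/2}\big(\tilde J_r^{-1/2}\tilde\Sigma_r\tilde J_r^{-1/2}\big)P^{-1/2}.$$
The matrix in parentheses has the same eigenvalues as $J_r^{-1}\Sigma_r$, and these lie in $[0,\ell]$. So $0\preceq\Omega_r\preceq\ell^2I$, and
$$\tau(\Omega_rJ_r)=\tau(P^{-1}\Sigma_r),\qquad\det(I+P\Omega_r)=\det(I+J_r^{-1}\Sigma_r).\tag{16}$$

The map $M'\mapsto M(\Omega)$ is a continuous self-map of $\{0\preceq M'\preceq I\}$. By Brouwer's theorem it has a fixed point $M$, which we now use. Since $P^{-1}\preceq M^{-1}$, equations (14) and (16) give
$$\operatorname{avg}_r\tau(\Omega_r)\le p+o(1).\tag{17}$$
By (F3), $\log\det(I+P\Omega_r)\le\log\det(I+M\Omega_r)+\ell^{-1}\operatorname{tr}\Omega_r$. With $\Gamma_r=M^{1/2}\Omega_rM^{1/2}$, the bound (13) becomes
$$\mathcal I\le\operatorname{avg}_r\tau\big(\log(I+\Gamma_r)\big)+O(1/\ell)+o(1).\tag{18}$$

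### Step 5. Reduction to scalars

Let $M=\sum_im_i\Pi_i$ be the spectral decomposition, and put $w_i=\tau(\Pi_i)$. Define probability measures $\nu_i$ on $[0,\ell^2]$ by
$$\nu_i(f)=w_i^{-1}\operatorname{avg}_r\tau\big(\Pi_if(\Gamma_r)\big).$$
This does not require the $\Gamma_r$ to commute. Put
$$p_i=\nu_i(\gamma)/m_i,\qquad e_i=|1-m_i-\beta\nu_i(\varphi)|.$$
By (17), $\sum_iw_ip_i=\operatorname{avg}_r\tau(\Omega_r)\le p+o(1)$. Lemma 6(c), with $\Xi=\sum_i\pm\Pi_i$, gives $\sum_iw_ie_i=o(1)$.

Let $\nu_i'=(\nu_i+e_i\delta_0)/(1+e_i)$, where $\delta_0$ is the point mass at $0$. Then $1-\beta\nu_i'(\varphi)\ge m_i/(1+e_i)$, so $\nu_i'$ is feasible in (1) at power $p_i$. Hence
$$\nu_i(\log(1+\gamma))\le C_0(p_i)+e_i\log(1+\ell^2).$$
Average with weights $w_i$ and use (18) and the concavity of $C$:
$$\mathcal I\le C(p+o(1))+O(1/\ell)+o(1).$$
Let $L\to\infty$ and then $\ell\to\infty$. This proves (9). ∎

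## 7. Achievability and the closed form

**Achievability.** Return to complex notation. Take a finitely supported $\nu$ with $m=1-\beta\nu(\varphi)>0$, and put
$$\pi=\nu(\gamma)/m,\qquad \chi=1-\beta\nu(\varphi^2)\ge m.$$
Give the users targets $\gamma_r$ in the support of $\nu$, with empirical law tending to $\nu$. For user $u$ in cell $j$, use the beam
$$w_u=\frac{\sqrt{s(\gamma_u)}}m\,Q_jh_{uj}^*,\qquad Q_j=\Big(I+\sum_{r\notin j}\frac{\gamma_r}m\,h_{rj}^*h_{rj}\Big)^{-1},$$
where
$$s(\gamma)=\gamma\Big(1+\frac{\beta\varepsilon\pi}{(1+\varepsilon\gamma)^2}\Big).$$
This is the beamformer of [1], with the own-cell terms omitted from the inverse. It depends only on $H_j$.

The Silverstein–Bai theorem [28] states that, for $z>0$, the quantity $\frac1N\operatorname{tr}(Q_j^{-1}+(z-1)I)^{-1}$ converges to the positive solution $\mu$ of
$$\frac1\mu=z+\beta\,\nu\Big(\frac{\varepsilon\gamma/m}{1+\mu\varepsilon\gamma/m}\Big).$$
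At $z=1$ the solution is $m$. Differentiating in $z$ gives
$$\tfrac1N\operatorname{tr}Q_j\to m,\qquad\tfrac1N\operatorname{tr}Q_j^2\to m^2/\chi .$$
Also $\nu(s)=\pi\big(m+\beta\nu(\varphi-\varphi^2)\big)=\pi\chi$. Since $\|Q_j\|\le1$, concentration of Gaussian quadratic forms gives the following limits, in mean and uniformly over users.

- The signal power $|h_{uj}w_u|^2$ tends to $s(\gamma_u)$.
- The beam power $|w_u|^2$ tends to $s(\gamma_u)/\chi$, whose $\nu$-average is $\pi$.
- The own-cell interference has mean $O(U/N)\to0$.
- For $r\notin j$, the Sherman–Morrison formula gives $h_{rj}Q_j^2h_{rj}^*\to\varepsilon m^2/\big(\chi(1+\varepsilon\gamma_r)^2\big)$.

By the last item, the mean other-cell interference at user $r$ tends to $\beta\varepsilon\pi/(1+\varepsilon\gamma_r)^2$. This interference concentrates, because it is a sum of $L-1$ independent terms with second moments $O(L^{-2})$. By the choice of $s$, the SINR of user $r$ tends to $\gamma_r$ in probability.

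Shift the targets cyclically over $K$ equal time slots. Every user's rate then tends to $\nu(\log(1+\gamma))$, and every base station's power per user tends to $\pi$.

Finitely supported laws approach the supremum in (1), since rounding $\gamma$ down preserves the constraint. Time sharing among them, with average power strictly below $p$, therefore approaches $C(p)$. A base station that would exceed its budget stays silent. This happens with probability $o(1)$ and only reduces the interference to other cells. Gaussian random coding with $n$ large enough now achieves every rate below $C(p)$.

**The case $\beta\le\frac12$, $\varepsilon\le1$.** The constraint in (1) reads $\nu(c)\le1$, where $c(\gamma)=\gamma/p+\beta\varphi(\gamma)$ and $c(\gamma_*)=1$. Put
$$y=\frac{1+\gamma}{1+\gamma_*},\qquad u_*=1+\varepsilon\gamma_*,\qquad a=\frac{\varepsilon(1+\gamma_*)}{u_*}\le1,$$
and let $u=1+\varepsilon\gamma=u_*(1-a+ay)$. Direct calculation gives
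$$c(\gamma)-1=k(y-1)-\frac{\beta a^2(y-1)^2}u,\qquad k=\frac{1+\gamma_*}p+\frac{\beta a}{u_*}.$$

Since $\gamma_*/p\ge1-\beta\ge\beta$, we have $k\ge\beta(1+a/u_*)$. Since $u\ge\max(1,ay)$, it follows that
$$ku\ge\beta\big(u+a(1-a+ay)\big)\ge\beta a^2\big(\max(1,y)+y\big).$$
Combine this with the elementary inequality
$$y-1-\log y\ge\frac{(y-1)^2}{\max(1,y)+y}.$$
The result is $c(\gamma)-1\ge k\log y$. Integrating against any feasible $\nu$ gives $\nu(\log y)\le0$. The point mass at $\gamma_*$ is feasible, so $C_0(p)=\log(1+\gamma_*)$.

Finally,
$$p=\gamma_*+\frac{\beta\varepsilon\gamma_*^2}{1+(1-\beta)\varepsilon\gamma_*}$$
is increasing and convex in $\gamma_*$. Hence $C_0$ is concave in $p$, and $C=C_0$. This completes the proof of Theorem 3. ∎
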